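\documentclass[11pt]{amsproc}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\setminus}{\smallsetminus}
\newcommand{\iso}{\cong}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\lhf}{{\scriptstyle\mathbf{LH}}\mathfrak F}
\newcommand{\fp}{\operatorname{FP}}
\newcommand{\fpinfty}{\operatorname{FP}_\infty}
\newcommand{\finfty}{\operatorname{F}_\infty}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\cont}{\mathcal F_0}
\newcommand{\fin}{\mathcal F}
\newcommand{\colim}{\varinjlim}

\title{Groups with prescribed finitary cohomology functors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{20J06, 20J05, 20F65}
\keywords{cohomology of groups, finitary functors, Thompson's group.}

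\begin{document}

\begin{abstract}
To a group $G$ one attaches the set of degrees $n\ge1$ in which $H^n(G,-)$ preserves the vanishing of filtered colimits. Kropholler proved that this set is finite or cofinite when $G$ belongs to the class $\lhf$, showed that all finite and cofinite sets occur, and asked whether any other set can occur. We prove that every set of positive integers occurs, for a countable torsion-free group. The group can be taken finitely presented if the set is recursively enumerable and contains $1$ and $2$. We also determine exactly which sets arise as the set of degrees in which cohomology commutes with all filtered colimits. In the positive direction, we show that Hamilton's topological characterization of the cofinite case, previously known for $\lhf$-groups, is valid for all groups.
\end{abstract}

\maketitle

\section*{Organizational Statement}

This paper settles the problem left open by the main theorem of \cite{kropholler}. Sections 1 and 2 contain the solution and can be read on their own. Section 3 concerns properties shared by all groups, and answers a question of Hamilton \cite{hamilton2009}. Section 4 records the sources of the construction and the questions that remain.

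\section{Introduction}

The condition $\fp_n$ asks for a projective resolution of $\Z$ over $\Z G$ which is finitely generated in all degrees up to $n$. Cohomology makes it possible to ask for finiteness in one degree at a time. Call a filtered system of modules \emph{vanishing} if its colimit is zero. An additive functor on modules is \emph{finitary} if it commutes with filtered colimits, and \emph{$0$-finitary} if it takes vanishing systems to vanishing systems. By the criterion of Brown and of Bieri and Eckmann, $G$ has type $\fp_n$ exactly when $H^i(G,-)$ is $0$-finitary for all $i\le n$; see \cite{Brown1975} and (\cite{bieri}, Theorem 1.3). We use the notation of \cite{kropholler}, except that our modules are left modules.

\begin{definition}
Let $\N^+=\{1,2,\dots\}$. For a group $G$, put
\begin{align*}
\fin(G)&=\{n\in\N^+:\ H^n(G,-)\text{ is finitary}\},\\
\cont(G)&=\{n\in\N^+:\ H^n(G,-)\text{ is $0$-finitary}\}.
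\end{align*}
\end{definition}

Kropholler proved (\cite{kropholler}, Theorem 2.1) that if $G$ is an $\lhf$-group and $\cont(G)$ is infinite, then $\cont(G)$ is cofinite, the finite subgroups of $G$ have bounded order, and $G$ has a finite dimensional classifying space for proper actions. He also proved (\cite{kropholler}, Theorem 2.2) that every finite or cofinite set has the form $\cont(G)$. Thompson's group $T$ shows that the second and third conclusions fail for general groups. The status of the first was left open: can $\cont(G)$ be a \emph{moiety}, that is, an infinite set with infinite complement? By (\cite{kropholler}, \S3), such a group must have non-zero cohomology with free coefficients in infinitely many degrees. This is in contrast to Thompson's group $F$, for which $H^*(F,\Z F)=0$ \cite{BG}.

We shall calculate $\cont(G)$ by trapping it between two simpler invariants.

\begin{lemma}\label{trap}
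Let $G$ be a group and let $n\ge1$.
\begin{enumerate}
\item If $\Z$ has a projective resolution $P_*$ over $\Z G$ with $P_n$ finitely generated, then $n\in\cont(G)$.
\item If $n\in\cont(G)$, then $H_n(G,\Z)$ is finitely generated.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The functor $\Hom_{\Z G}(P_n,-)$ is $0$-finitary, $H^n(G,-)$ is a subquotient of it, and filtered colimits are exact.

(ii) Put $V=H_n(G,\Z)$, with trivial action. By the universal coefficient theorem, some class in $H^n(G,V)$ induces the identity map of $V$. As $V'$ runs through the finitely generated subgroups of $V$, the quotients $V/V'$ form a vanishing system. So the class dies in some $H^n(G,V/V')$. Then the projection $V\to V/V'$ is zero, and $V=V'$.
\end{proof}

\section{Main Theorems}

Our main result is that, outside $\lhf$, the set $\cont(G)$ is subject to no restriction at all.

\begin{theorem}\label{every}
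Let $S$ be any subset of $\N^+$. There is a countable torsion-free group $G$ such that
\begin{enumerate}
\item $\cont(G)=S$;
\item $\Z$ has a free resolution $P_*$ over $\Z G$ in which $P_n$ is finitely generated for every $n\in S\cup\{0\}$;
\item for every $n\in\N^+\setminus S$, the group $H_n(G,\Z)$ maps onto a free abelian group of infinite rank.
\end{enumerate}
\end{theorem}

Thus a single resolution witnesses all the degrees in $S$, and trivial coefficients detect all the others. The group we construct is an extension of an $\lhf$-group by Thompson's group $F$, so one such extension is enough to destroy the dichotomy.

There are only countably many finitely presented groups, so they cannot realize every set containing $1$ and $2$. They do realize all such sets that can be listed by an algorithm.

\begin{theorem}\label{effective}
If $S$ is recursively enumerable, then the group $G$ in Theorem \ref{every} can be chosen to have an Eilenberg--Mac Lane space with finitely many $n$-cells for every $n\in S\cup\{0\}$. In particular, $G$ is then finitely presented if $1,2\in S$.
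\end{theorem}

Both theorems are deduced from the following one, which converts the iterates of an automorphism into cohomological degrees.

\begin{theorem}\label{machine}
Let $M$ be a group with an automorphism $s$ and subgroups $Y$ and $W$. Assume that $M$, $Y$ and $W$ have type $\fpinfty$ and that, for each $n\ge1$, the group $s^n(Y)$ acts freely on the coset space $W\backslash M$. Put
$$\Delta_n=W\backslash M/s^n(Y).$$
Then there is a countable group $G$, torsion-free if $M$ is, with these properties.
\begin{enumerate}
\item $\Z$ has a free resolution $P_*$ over $\Z G$ in which $P_0$ is finitely generated, and $P_n$ is finitely generated whenever $\Delta_n$ is finite.
\item For each $n\ge1$, $H_n(G,\Z)$ maps onto the free abelian group on $\Delta_n$.
\item If $M$, $Y$ and $W$ have type $\finfty$, then there is a $K(G,1)$ with finitely many $0$-cells, and with finitely many $n$-cells whenever $\Delta_n$ is finite.
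\end{enumerate}
\end{theorem}

Here is the idea. The group $G$ acts on a contractible cube complex whose $n$-cubes come from ways of laying $n$ labelled tiles in the unit interval. If the tiles leave a gap, the labels can be normalized, and the stabilizer has type $\fpinfty$. If they cover the interval, the stabilizer is trivial, and the obstruction to normalizing the labels is an element of $\Delta_n$.

We begin with two standard lemmas. The method of the first is due to Wall \cite{wall}; see also (\cite{Brown1987}, \S1). Call a $G$-set \emph{tame} if it has finitely many orbits and all its stabilizers have type $\fpinfty$.

\begin{lemma}\label{wall}
Let $\dots\to C_1\to C_0\to\Z\to0$ be an exact sequence of $\Z G$-modules with $C_p=\Z\Omega_p\oplus\Phi_p$, where $\Omega_p$ is a tame $G$-set and $\Phi_p$ is a free module. Then there is a free resolution $P_*$ of $\Z$, with a quasi-isomorphism $P_*\to C_*$, such that $P_n$ is finitely generated whenever $\Phi_n$ is.
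\end{lemma}

\begin{proof}
By induction from the stabilizers, $\Z\Omega_p$ has a resolution by finitely generated free modules. Adding $\Phi_p$ in degree $0$ gives a free resolution $P_{p,*}$ of $C_p$. It suffices to construct $P_*$ with $P_n=\bigoplus_{p+q=n}P_{p,q}$.

Let $C^{(p)}$ be the part of $C_*$ in degrees at most $p$. It is the mapping cone of a chain map to $C^{(p-1)}$ from the module $C_p$ placed in degree $p-1$. Start with $P^{(0)}=P_{0,*}$, and suppose we have a quasi-isomorphism $P^{(p-1)}\to C^{(p-1)}$. The composite from $P_{p,*}$, shifted by $p-1$, to $C^{(p-1)}$ lifts up to homotopy to $P^{(p-1)}$. Let $P^{(p)}$ be the mapping cone of the lift. The given quasi-isomorphism extends to a quasi-isomorphism $P^{(p)}\to C^{(p)}$, and we take the union over $p$.
\end{proof}

Let $D=\Z[\frac12]\cap[0,1]$ and $D^\circ=D\setminus\{0,1\}$. By an \emph{interval} we mean $[p,q]$ with $p<q$ in $D$. A \emph{dyadic map} is an increasing piecewise linear homeomorphism between intervals, with finitely many breakpoints, all in $D$, and with slopes that are powers of $2$. Any two intervals are related by a dyadic map, because they can be cut into the same number of intervals whose lengths are powers of $2$. Thompson's group $F$ is the group of dyadic maps from $[0,1]$ to itself. It is torsion-free and has type $\finfty$ \cite{BG}. Put
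$$E=\Big(\bigoplus_{D^\circ}M\Big)\rtimes F.$$

\begin{lemma}[\cite{BCK}, \cite{KM}]\label{wreath}
If $M$ has type $\fpinfty$, or type $\finfty$, then so does $E$.
\end{lemma}

\begin{proof}
The group $F$ is transitive on the $k$-element subsets of $D^\circ$, with stabilizers isomorphic to $F^{k+1}$. The statement about $\finfty$ is therefore the case of (\cite{KM}, Theorem A) in which the graph is the complete graph on $D^\circ$.

For $\fpinfty$, take a resolution $R_*$ of $\Z$ by finitely generated free $\Z M$-modules with $R_0=\Z M$. For each finite subset of $D^\circ$, form the tensor product over $\Z$ of copies of $R_*$ indexed by that subset in increasing order. Let $C_*$ be the union of these complexes under the inclusions that insert $1\in R_0$. By the K\"unneth formula, $C_*$ is a resolution of $\Z$. The group $E$ acts on it, and no signs arise because $F$ preserves order. Fix bases of the $R_q$, taking $\{1\}$ for $R_0$. Then $C_n$ is a permutation module with finitely many orbits, represented by tensors of basis elements. If such a tensor has $k$ factors of positive degree, its stabilizer is $F^{k+1}$. Now apply Lemma \ref{wall}.
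\end{proof}

Let $M,s,Y,W$ be as in Theorem \ref{machine}. For $p\in D$ put
$$M_0=Y,\qquad M_1=W,\qquad M_p=M\quad(p\in D^\circ).$$
Let $B=\bigoplus_{p\in D}M_p$, regarded as a group of finitely supported functions $D\to M$, and let $Q=B\rtimes F$, where $fbf^{-1}=b\circ f^{-1}$.

A \emph{tile} is a triple $(x,u,c)$, where $x$ is a dyadic map from $[0,1]$ onto an interval, $u:D^\circ\to M$ is a finitely supported function, and $c\in M$. We call $x$ the \emph{chart} of the tile and $x[0,1]$ its \emph{interval}. For $f\in F$ and $b\in B$, set
\begin{align*}
f\cdot(x,u,c)&=(f\circ x,\ u,\ c),\\
b\cdot(x,u,c)&=\big(x,\ (b\circ x)u,\ b(x(1))\,c\,s(b(x(0)))^{-1}\big),
\end{align*}
where $(b\circ x)u$ is the pointwise product on $D^\circ$. These formulae define actions of $F$ and $B$. Applying $f^{-1}$, $b$ and $f$ in turn has the same effect as applying $b\circ f^{-1}$, so they define an action of $Q$.

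Let $\Gamma$ be the graph whose vertices are the tiles, two tiles being adjacent when their intervals have disjoint interiors. An \emph{$n$-clique} is a set of $n\ge0$ pairwise adjacent tiles. Its members are ordered from left to right, and $Q$ preserves this order. A clique is \emph{full} if its intervals cover $[0,1]$, and \emph{partial} otherwise.

\begin{lemma}\label{cliques}\
\begin{enumerate}
\item For each $n\ge0$, the group $Q$ has finitely many orbits of partial $n$-cliques. Each stabilizer is isomorphic to $Y\times W\times M^i\times E^j$ for some $i,j\ge0$.
\item For each $n\ge1$, the group $Q$ acts freely on the full $n$-cliques, and the orbits are in bijection with $\Delta_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider an $n$-clique with tiles $(x_i,u_i,c_i)$ and intervals $I_i$, numbered from left to right. The connected components of $\{0,1\}\cup I_1\cup\dots\cup I_n$ will be called \emph{blocks}. The intervals between consecutive blocks will be called \emph{gaps}. A gap may occur before $I_1$, between $I_i$ and $I_{i+1}$, or after $I_n$. The \emph{pattern} of the clique records which of these $n+1$ places contain a gap. There are finitely many patterns, they are preserved by $Q$, and the full cliques are those with no gap.

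If a second clique, with charts $x_i'$, has the same pattern, then some $f\in F$ satisfies $f\circ x_i=x_i'$ for all $i$. Indeed, take $f$ to be $x_i'\circ x_i^{-1}$ on $I_i$, and to be any dyadic map from each gap to the corresponding gap. So we may fix the charts, and study the action on the labels $(u_i,c_i)$ of the subgroup $Q_x\le Q$ which preserves these charts.

An element of $F$ preserves the charts if and only if it is the identity on every block. Let $\Pi$ consist of $0$, $1$ and the endpoints of the $I_i$. Then $D$ is partitioned by $\Pi$, the interiors of the $I_i$, and the interiors of the gaps. Accordingly
$$Q_x=\prod_{p\in\Pi}M_p\ \times\ B'\ \times\prod_{J\text{ a gap}}E_J.$$
Here $B'$ consists of the elements of $B$ supported in the interiors of the $I_i$. The group $E_J\iso E$ is generated by the elements of $B$ and of $F$ supported in the interior of $J$. The groups $E_J$ act trivially on the labels. The group $B'$ acts simply transitively on the tuples $(u_1,\dots,u_n)$ and fixes the $c_i$. The first factor fixes the $u_i$, and it remains to examine its action on the $c_i$. This action is a direct product over the blocks.

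Take a block made of $k\ge0$ of the intervals, with points $p_0<\dots<p_k$ of $\Pi$, and renumber its labels as $c_1,\dots,c_k$. An element $(b_0,\dots,b_k)$ of $M_{p_0}\times\dots\times M_{p_k}$ acts by
\begin{equation}\label{gauge}
c_j\longmapsto b_j\,c_j\,s(b_{j-1})^{-1}\qquad(1\le j\le k).
\end{equation}

Suppose that the block does not contain $1$. Then $b_1,\dots,b_k$ range over all of $M$. Given the labels and any $b_0$, there is exactly one choice of $b_1,\dots,b_k$ which makes all the new labels trivial, namely $b_j=s(b_{j-1})c_j^{-1}$. So the action is transitive, with stabilizer isomorphic to $M_{p_0}$. This group is $Y$ or $M$.

Suppose that the block contains $1$ but not $0$. Since $s$ is bijective, we can solve the same equations from right to left, starting with any $b_k\in W$. The action is again transitive, with stabilizer isomorphic to $W$.

In a partial clique no block contains both $0$ and $1$. So each pattern with a gap contributes exactly one orbit, with stabilizer as stated in (i).

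A full clique has a single block, with $k=n$, and no gaps. Put
$$\mu=c_n\,s(c_{n-1})\,s^2(c_{n-2})\cdots s^{n-1}(c_1)\in M.$$
Under \eqref{gauge} this product telescopes, and $\mu$ is sent to $b_n\,\mu\,s^n(b_0)^{-1}$. With $b_0=b_n=1$, there is a unique choice of $b_1,\dots,b_{n-1}$ which makes the first $n-1$ labels trivial, and the last label is then $\mu$. Thus $M^{n-1}$ acts simply transitively on the tuples with a given value of $\mu$. The orbits and stabilizers we seek are therefore those of $Y\times W$ acting on $M$ by $\mu\mapsto w\mu s^n(y)^{-1}$. This action has orbit set $\Delta_n$, and it is free because $s^n(Y)$ acts freely on $W\backslash M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{machine}]
Let $A$ be the right-angled Artin group on $\Gamma$. It is generated by the tiles, subject to the relations that adjacent tiles commute. Define
$$G=A\rtimes Q.$$
This group is countable. If $M$ is torsion-free then so are $A$, $B$ and $F$, and hence so is $G$.

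The Salvetti complex of $\Gamma$ is the union of tori, one $n$-torus for each $n$-clique, and it is a $K(A,1)$. For finite graphs this is proved in \cite{CD}, and the general case follows by taking a directed union. Let $X$ be its universal cover. The $n$-cubes of $X$ are indexed by pairs $(a,\sigma)$ with $a\in A$ and $\sigma$ an $n$-clique, and $G$ acts on $X$ with
$$a'q\cdot(a,\sigma)=(a'\,qaq^{-1},\ q\sigma)\qquad(a'\in A,\ q\in Q).$$
So the $G$-set of $n$-cubes is induced from the $Q$-set of $n$-cliques. Orient the cubes using the left to right order on cliques. The action preserves these orientations, and the stabilizer of a cube fixes it pointwise.

Let $C_*$ be the cellular chain complex of $X$. By Lemmas \ref{wreath} and \ref{cliques},
$$C_n=\Z\Omega_n\oplus\Phi_n,$$
where $\Omega_n$ is the tame $G$-set of cubes coming from partial cliques, $\Phi_0=0$, and $\Phi_n$ is the free module with basis indexed by $\Delta_n$ for $n\ge1$. Since $X$ is contractible, Lemma \ref{wall} gives the resolution required in (i), together with a quasi-isomorphism $P_*\to C_*$.

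For (ii), note that $\Z\otimes_{\Z A}C_*$ has zero differential, because opposite faces of a cube cancel. Its $n$th term is the free abelian group on the $n$-cliques. Its quotient $\Z\otimes_{\Z G}C_*$ also has zero differential, and has as $n$th term the free abelian group on the $Q$-orbits of $n$-cliques. Over $\Z A$, both $P_*$ and $C_*$ are free resolutions of $\Z$. Hence the surjection $\Z\otimes_{\Z A}C_n\to\Z\otimes_{\Z G}C_n$ factors as
$$\Z\otimes_{\Z A}C_n\iso H_n(\Z\otimes_{\Z A}P_*)\to H_n(\Z\otimes_{\Z G}P_*)\to\Z\otimes_{\Z G}C_n.$$
The third group is $H_n(G,\Z)$. It therefore maps onto the last group, and projecting onto the orbits of full cliques proves (ii).

For (iii) we use the rebuilding of the Borel construction (\cite{geoghegan}, \S6.1). Suppose that $G$ acts on a contractible CW-complex, each cell being fixed pointwise by its stabilizer, and choose a $K(G_e,1)$ for each cell $e$ in a set of orbit representatives. Then there is a $K(G,1)$ with one $(p+q)$-cell for each pair consisting of a representative $p$-cell $e$ and a $q$-cell of the chosen $K(G_e,1)$. Apply this to $X$. A cube coming from a partial clique has stabilizer of type $\finfty$, and for it we choose a complex with finitely many cells in each dimension. For a full clique we choose a point. The resulting $K(G,1)$ has finitely many $0$-cells and, for $n\ge1$, finitely many $n$-cells apart from those indexed by $\Delta_n$.
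\end{proof}

It remains to control the sets $\Delta_n$. We first encode $S$ in a word problem, by means of results of Leary and of Sapir.

\begin{lemma}\label{code}
For every $S\subseteq\N^+$ there are a group $\Lambda$ of type $\fp$ and elements $a_1,\dots,a_l\in\Lambda$ such that, for $n\ge1$,
$$a_1^na_2^n\cdots a_l^n=1\iff n\in S.$$
If $S$ is recursively enumerable, then $\Lambda$ can be chosen to have a finite Eilenberg--Mac Lane space.
\end{lemma}

\begin{proof}
Let $L$ be a finite flag complex which is acyclic and aspherical but not simply connected. A flag triangulation of the presentation complex of Higman's group will do (\cite{leary}, \S2). Leary's group $\Lambda=G_L(S\cup\{0\})$ is generated by the directed edges of $L$. It has type $\fp$ over $\Z$, because $L$ and its universal cover are acyclic (\cite{leary}, Theorem 1.3). If $(a_1,\dots,a_l)$ is a directed edge loop which is not null-homotopic, then $a_1^n\cdots a_l^n=1$ in $\Lambda$ if and only if $n\in S\cup\{0\}$ (\cite{leary}, Lemma 14.4).

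For the second assertion, consider
$$\Lambda_0=\langle a,b,c,d\mid a^nb^nc^nd^n\ \ (n\in S)\rangle.$$
In the free group on $a,b$, the elements $y_n=a^nba^{1-n}$ $(n\in\Z)$ form a Schreier basis of the kernel of the map to $\Z$ with $a\mapsto1$, $b\mapsto-1$. Since $a^nb^n=y_n\cdots y_1$, the elements $a^nb^n$ $(n\ge1)$ freely generate a free subgroup, and likewise for the $c^nd^n$. So $\Lambda_0$ is the free product of two free groups, amalgamating $a^nb^n$ with $(c^nd^n)^{-1}$ for $n\in S$, and its presentation complex is aspherical. If $a^nb^nc^nd^n=1$, then $a^nb^n$ lies in the amalgamated subgroup, and so $n\in S$.

Suppose that $S$ is recursively enumerable, and that $n\in S$ is listed at step $k(n)$. Add a generator $e$ and the relator $e$, and replace the $n$th relator by $a^nb^nc^nd^ne^{k(n)}$. This preserves the homotopy type of the presentation complex and makes the set of relators recursive. Sapir's theorem (\cite{sapir}, Theorem 1.1) states that a finitely generated group with an aspherical recursive presentation embeds in a group with a finite aspherical presentation. Take $\Lambda$ to be such an overgroup of $\Lambda_0$.
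\end{proof}

The next lemma turns the equation in Lemma \ref{code} into the finiteness of a set of double cosets.

\begin{lemma}\label{cosets}
Let $\Lambda$ be a group of type $\fpinfty$, let $a_1,\dots,a_l\in\Lambda$, and put $w_n=a_1^n\cdots a_l^n$. There are $M,s,Y,W$ satisfying the hypotheses of Theorem \ref{machine} such that $\Delta_n$ has one element if $w_n=1$ and is infinite otherwise. If $\Lambda$ is torsion-free, or has finite cohomological dimension, or has type $\finfty$, then the same holds for $M$, $Y$ and $W$.
\end{lemma}

\begin{proof}
Let $N=\Lambda*\langle t\rangle$ with $t$ of infinite order. Let $K$ be the free product of $N$ with the free group on $z_1,\dots,z_l$, and write $z=z_1\cdots z_l$. Define three homomorphisms:
\begin{itemize}
\item $\alpha:K\to K$ is the automorphism fixing $N$ and sending $z_i$ to $z_ia_i$;
\item $\pi:K\to N$ is the retraction sending each $z_i$ to $1$;
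\item $\iota:N\to K$ fixes $\Lambda$ and sends $t$ to $tztz^{-1}t^{-1}$.
\end{itemize}
Since $\pi\alpha^n(z)=w_n$, the endomorphism $g_n=\pi\alpha^n\iota$ of $N$ fixes $\Lambda$ and satisfies
$$g_n(t)=t\,w_n\,t\,w_n^{-1}\,t^{-1}.$$
If $w_n=1$, then $g_n$ is the identity. This applies to $n=0$, so $\iota$ is injective.

Suppose that $w_n\ne1$. An element of $N\setminus\Lambda$ has a normal form
$$\lambda_0t^{k_1}\lambda_1\cdots t^{k_r}\lambda_r,$$
with $r\ge1$, all $k_i\ne0$, and $\lambda_1,\dots,\lambda_{r-1}$ non-trivial. Its image under $g_n$ is obtained by replacing each $t^{k_i}$ with $tw_nt^{k_i}w_n^{-1}t^{-1}$. This is again a normal form, now with $3r$ syllables from $\langle t\rangle$. Hence $g_n$ is injective and $g_n(N)\cap\langle t\rangle=1$. In particular, $g_n(N)$ has infinite index in $N$.

Now set
$$M=K\times N,\quad s=\alpha\times\mathrm{id},\quad Y=\iota(N)\times1,\quad W=\{(k,\pi(k)):k\in K\}.$$
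Then $Y\iso N$ and $W\iso K$. So $M$, $Y$ and $W$ are built from $\Lambda$ and $\Z$ by finitely many free and direct products, and they inherit $\fpinfty$ and the other listed properties. The map $W(k,v)\mapsto\pi(k)^{-1}v$ is a bijection $W\backslash M\to N$. Under it, right multiplication by $s^n(\iota(y),1)$ becomes left multiplication by $g_n(y)^{-1}$, for $y\in N$. Since $g_n$ is injective, $s^n(Y)$ acts freely, and $\Delta_n$ is identified with $g_n(N)\backslash N$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{every} and \ref{effective}]
Take $\Lambda$ from Lemma \ref{code}. It has finite cohomological dimension and so is torsion-free. Lemma \ref{cosets} provides $M,s,Y,W$ such that $\Delta_n$ is finite exactly when $n\in S$. Let $G$ be the group given by Theorem \ref{machine}. It is countable and torsion-free, and satisfies (ii) and (iii) of Theorem \ref{every}. By Lemma \ref{trap}, $\cont(G)=S$.

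If $S$ is recursively enumerable, choose $\Lambda$ with a finite Eilenberg--Mac Lane space. Then $M$, $Y$ and $W$ have type $\finfty$, and Theorem \ref{machine}(iii) applies.
\end{proof}

In these examples the finitely generated subgroups of $A$ and of $B$ have finite cohomological dimension. As $\lhf$ is closed under extensions, the normal subgroup $A\rtimes B$ belongs to $\lhf$, and the quotient is $F$.

Lemma \ref{code} is not needed if one only wants a moiety. Take $l=1$ and let $\Lambda=\langle a_1\rangle$ have order two. Then Lemma \ref{cosets} and Theorem \ref{machine} give an explicit group $G$ for which $\cont(G)$ is the set of even numbers.

\section{General behaviour of the finitary sets}

Theorem \ref{every} shows that membership of $\cont(G)$ in one degree has no bearing on membership in another. For $\fin(G)$ there is exactly one constraint. To find it, we express the $0$-finitary property in terms of an arbitrary resolution. The next lemma and theorem are close to results on $\operatorname{Ext}^1$ of Breaz \cite{breaz} and of Breaz and \v Zemli\v cka \cite{BZ}; we give direct proofs in the form we need. Say that a homomorphism has \emph{finite rank} if its image lies in a finitely generated submodule.

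\begin{lemma}\label{rank}
Let $(P_*,d)$ be a free resolution of $\Z$ over $\Z G$ and let $k\in\cont(G)$. There is a chain map $\phi:P_*\to P_*$, homotopic to the identity and equal to it outside degrees $k-1,k,k+1$, such that $\phi_k$ has finite rank.
\end{lemma}

\begin{proof}
Put $Z=dP_k$. As $Z'$ runs through the finitely generated submodules of $Z$, the quotients $Z/Z'$ form a vanishing system. So for some $Z'$ the cocycle $P_k\to Z\to Z/Z'$ is the coboundary of a map $P_{k-1}\to Z/Z'$. Lift that map to $h:P_{k-1}\to P_k$. Then $d(1-hd)P_k\subseteq Z'$.

Choose a finitely generated submodule $P'\le P_k$ with $dP'=Z'$. By projectivity there is $\rho:P_k\to P'$ with $d\rho=d(1-hd)$. By exactness, $1-hd-\rho=dh'$ for some $h':P_k\to P_{k+1}$. Let $\eta$ be the homotopy whose only non-zero components are $h$ and $h'$. Then $\phi=1-d\eta-\eta d$ has $\phi_k=\rho$.
\end{proof}

By composing two such maps, we can arrange finite rank in two given degrees of $\cont(G)$ at once.

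\begin{theorem}\label{twosets}
For every group $G$,
$$\fin(G)=\{n\in\N^+:\ n\in\cont(G)\text{ and }n+1\in\cont(G)\}.$$
\end{theorem}

\begin{proof}
Let $n\in\fin(G)$. Clearly $n\in\cont(G)$. Given a vanishing system $(V_\lambda)$, embed $V_\lambda$ naturally in the coinduced module $V'_\lambda=\Hom_\Z(\Z G,V_\lambda)$, which has no cohomology in positive degrees. The systems $(V'_\lambda)$ and $(V'_\lambda/V_\lambda)$ have the same colimit. Since $H^n(G,-)$ is finitary,
$$\colim H^{n+1}(G,V_\lambda)\iso\colim H^n(G,V'_\lambda/V_\lambda)\iso\colim H^n(G,V'_\lambda)=0.$$
Hence $n+1\in\cont(G)$.

Conversely, let $n,n+1\in\cont(G)$. Take a free resolution $P_*$ and a chain map $\phi$, homotopic to the identity, with $\phi_n$ and $\phi_{n+1}$ of finite rank. Choose finitely generated free summands $P'_j$ of $P_j$ with
$$P'_{n+1}\supseteq\phi P_{n+1},\qquad P'_n\supseteq\phi P_n+dP'_{n+1},\qquad P'_{n-1}\supseteq dP'_n.$$
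Let $(V_\lambda)$ be a filtered system with colimit $V$. We show that the map $\colim H^n(G,V_\lambda)\to H^n(G,V)$ is bijective.

Let $\zeta:P_n\to V$ be a cocycle. Its restriction to $P'_n$ lifts to a map $\zeta':P'_n\to V_\lambda$. Moving along the system, we may assume that $\zeta'd$ vanishes on $P'_{n+1}$. Then $\zeta'\phi_n$ is a cocycle lifting $\zeta\phi_n$, which is cohomologous to $\zeta$. This proves surjectivity.

Now let $\zeta:P_n\to V_\lambda$ be a cocycle whose image in $V$ is $\gamma d$. Moving along the system, we find $\gamma':P_{n-1}\to V_\lambda$ which lifts $\gamma$ on the summand $P'_{n-1}$. Moving further, we have $\zeta=\gamma'd$ on $P'_n$. Then $\zeta\phi_n=\gamma'\phi_{n-1}d$ is a coboundary, and hence so is $\zeta$. This proves injectivity.
\end{proof}

\begin{corollary}\label{classify}
A set $\Sigma\subseteq\N^+$ equals $\fin(G)$ for some group $G$ if and only if $\Sigma$ contains $n$ whenever it contains both $n-1$ and $n+1$.
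\end{corollary}

\begin{proof}
Necessity follows from Theorem \ref{twosets}. For sufficiency, apply Theorem \ref{every} to $S=\Sigma\cup(\Sigma+1)$. Then $\Sigma\subseteq\fin(G)$. If $n\in\fin(G)\setminus\Sigma$, then $n,n+1\in S$ forces $n-1,n+1\in\Sigma$, contrary to the hypothesis.
\end{proof}

In particular $\fin(G)$, too, can be a moiety. Theorem \ref{twosets} also shows that $\fin(G)$ is cofinite if and only if $\cont(G)$ is. Hamilton characterized this condition topologically for $\lhf$-groups (\cite{hamilton2009}, Theorem A) and asked whether his result holds in general; the question is repeated in (\cite{kropholler}, \S4.2). Unlike the dichotomy, it does.

\begin{theorem}\label{hamilton}
For any group $G$, the following are equivalent:
\begin{enumerate}
\item $\fin(G)$ is cofinite in $\N^+$;
\item $G\times\Z$ has an Eilenberg--Mac Lane space with finitely many $n$-cells for all large $n$;
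\item a $K(G,1)$ is dominated by a CW-complex with finitely many $n$-cells for all large $n$.
\end{enumerate}
\end{theorem}

\begin{proof}
Hamilton proves (ii)$\Rightarrow$(iii)$\Rightarrow$(i) for all groups in \cite{hamilton2009}. Assume (i), and choose $k\ge5$ such that $\cont(G)$ contains every $n\ge k-1$. Let $X$ be the universal cover of a $K(G,1)$, with cellular chain complex $P_*$. Lemma \ref{rank} gives a chain map $\phi$ which has finite rank in degrees $k-1$ and $k$ and is the identity in degrees at most $2$.

Define a free complex $U_*$ as follows. For $j\le k-2$ put $U_j=P_j$. Let $U_k$ and $U_{k-1}$ be finitely generated free summands of $P_k$ and $P_{k-1}$ with
$$U_k\supseteq\phi P_k,\qquad U_{k-1}\supseteq\phi P_{k-1}+dU_k.$$
Above degree $k$, continue with a free resolution of the kernel of $U_k\to U_{k-1}$. In degrees at most $k$, let $u:P_*\to U_*$ be given by $\phi$, and let $v:U_*\to P_*$ be the inclusion. Both extend to chain maps in all degrees, because both complexes are exact in degrees at least $k$. The composite $vu$ is the identity in degree $0$, so it is homotopic to the identity of $P_*$.

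We now use an algebraic form of Mather's trick \cite{mather}. Extend scalars to $\Z G[t^{\pm1}]=\Z[G\times\Z]$, and let $T_*$ be the mapping cone of $1-t\,uv$ on $U_*[t^{\pm1}]$. Elementary row and column operations transform the chain map
$$\begin{pmatrix}1&-v\\-tu&1\end{pmatrix}\quad\text{on}\quad P_*[t^{\pm1}]\oplus U_*[t^{\pm1}]$$
into either of $\operatorname{diag}(1-t\,vu,\,1)$ and $\operatorname{diag}(1,\,1-t\,uv)$. So $T_*$ is homotopy equivalent to the cone of $1-t\,vu$ on $P_*[t^{\pm1}]$, and hence to the cone of $1-t$, which is the chain complex of $X\times\R$. Thus $T_*$ is a free resolution of $\Z$ over $\Z[G\times\Z]$. It agrees with the chain complex of $X\times\R$ in degrees at most $2$, and
$$T_k=(U_k\oplus U_{k-1})[t^{\pm1}]$$
is finitely generated.

We rechoose the terms above degree $k$ one at a time. Let $n>k$, suppose that $T_{n-1}$ is finitely generated, and let $Z$ be the kernel of $T_{n-1}\to T_{n-2}$. The exact sequence
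$$H^{n-1}(G,-)\to H^n(G\times\Z,-)\to H^n(G,-)$$
shows that $H^n(G\times\Z,-)$ is $0$-finitary. The exact sequence
$$\Hom(T_{n-1},-)\to\Hom(Z,-)\to H^n(G\times\Z,-),$$
with homomorphisms taken over $\Z[G\times\Z]$, then shows that $\Hom(Z,-)$ is $0$-finitary. Applying this functor to the quotients of $Z$ by its finitely generated submodules, we see that $Z$ is finitely generated. So $T_n$ may be chosen finitely generated and free.

Finally, start with the $2$-skeleton of $(X/G)\times S^1$. For $n=3,4,\dots$ in turn, attach one $n$-cell for each basis element of $T_n$. This is possible because, by the Hurewicz theorem, $\pi_{n-1}$ of the complex already built is the kernel of $T_{n-1}\to T_{n-2}$. The result is a $K(G\times\Z,1)$ with finitely many $n$-cells for all $n\ge k$.
\end{proof}

\section{Related Results and Questions}

\subsection{Sources of the construction}
When $M$ is trivial, the group $G$ of Theorem \ref{machine} is the universal diagram group of Guba and Sapir. They describe it as an extension by $F$ of the right-angled Artin group on charts, two charts commuting when their images have disjoint interiors (\cite{GS}, Theorem 5.6). In general $G$ is a graph-wreath product in the sense of Kropholler and Martino \cite{KM}. They, following Bartholdi, Cornulier and Kochloukova \cite{BCK}, relate the finiteness properties of such products to orbits and stabilizers of cliques. What is added here is the labelling of the charts, which makes the number of orbits of full $n$-cliques depend on $s^n$ while keeping the partial cliques tame.

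The encoding of an arbitrary set by the words $a_1^n\cdots a_l^n$ is due to Leary, who used it in \cite{leary2} to embed every countable group in a group of type $\fp_2$. That paper also advances such words from $n$ to $n+1$ by an endomorphism, as we do in Lemma \ref{cosets}. Embeddings into groups of type $\finfty$ and $\fpinfty$ have recently been announced in \cite{openai} and (\cite{BM}, Appendix A). Applied to the group $\Lambda_0$ in Lemma \ref{code}, they provide other inputs for Lemma \ref{cosets}. Our proofs do not depend on them.

\subsection{Finitely presented groups}
Baumslag, Dyer and Miller \cite{BDM} showed that the integral homology of a finitely presented group can be prescribed with great freedom. By Lemma \ref{trap}, this can be used to exclude degrees from $\cont(G)$, but it does not place any degree in $\cont(G)$. Theorem \ref{effective} does both. It gives only a sufficient condition, however, and we have not settled the following.

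\begin{question}
Exactly which subsets of $\N^+$ have the form $\cont(G)$ with $G$ finitely presented?
\end{question}

\subsection{Eilenberg--Mac Lane spaces}
In the proof of Theorem \ref{hamilton}, the factor $\Z$ is used only to produce a resolution with one finitely generated term of high degree. The other question raised in (\cite{kropholler}, \S4.2) is left open.

\begin{question}
If $\fin(G)$ is cofinite, does $G$ itself have an Eilenberg--Mac Lane space with finitely many cells in each sufficiently large dimension?
\end{question}

\end{document}
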